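# Categoricity in two successive cardinals: a short proof of the existence of a model in $\lambda^{+3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$. Let $\mathfrak K$ be an abstract elementary class with $LS(\mathfrak K)\le\lambda$, one model in $\lambda$, one in $\lambda^+$, and at least one but fewer than $2^{\lambda^{++}}$ in $\lambda^{++}$. We give a short proof that $\mathfrak K$ has no maximal model in $\lambda^{++}$, and hence has a model in $\lambda^{+3}$. This includes all three versions of the main theorem of Shelah's [Sh576].

## Annotated Content

**§0 Introduction.** [The theorem, earlier work, notation and two quoted facts.]

**§1 Weak diamond and diamond.** [The combinatorics, with proofs.]

**§2 Inside a maximal model.** [A maximal model in $\lambda^{++}$ serves as a monster model. The model in $\lambda^+$ is saturated.]

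**§3 Existence of a uniqueness triple.** [Having few models gives a triple whose amalgams are controlled by one model of size $\lambda$. Such a triple has unique amalgams.]

**§4 Independent amalgamation in $K_\lambda$.** [One uniqueness triple gives an independence relation.]

**§5 Non-structure for $\le^*$ and the end of the proof.** [Every extension in $K_{\lambda^+}$ respects independence, so the monster is not maximal.]

## §0 Introduction

**0.1 Theorem.** *Assume $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$. Let $\mathfrak K$ be an abstract elementary class with $LS(\mathfrak K)\le\lambda$ and*
$$I(\lambda,\mathfrak K)=I(\lambda^+,\mathfrak K)=1\le I(\lambda^{++},\mathfrak K)<2^{\lambda^{++}}.$$
*Then no model in $K_{\lambda^{++}}$ is maximal. Hence $K_{\lambda^{+3}}\neq\emptyset$.*

What was known? The existence statement is announced in the abstract of [Sh576]. The versions proved there assume either categoricity in $\lambda^{++}$, or $\lambda>\aleph_0$ and fewer than $\mu_{\rm wd}(\lambda^{++})$ models. The revision in [Sh:h, Ch. VI] has the bound $\mu_{\rm unif}(\lambda^{++},2^{\lambda^+})$ and relies on the non-structure theory of [Sh:h, Ch. VII], about two hundred pages. Both bounds are at most $2^{\lambda^{++}}$. Mazari-Armida [Ma] avoids that chapter by assuming $(\lambda,\lambda^+)$-tameness and $2^{\lambda^+}>\lambda^{++}$. We know of no other proof without extra hypotheses.

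What is saved here? We need no construction frameworks, coding properties, weak diamond ideal, frames, $(\lambda,\kappa)$-saturated models or conjugacy of types. No lemma of [Sh576] is quoted.

What is borrowed? The outline is Shelah's. The following come from [Sh576] and [Sh:h, Ch. II]:

- reduced and uniqueness triples, and minimal and inevitable types;
- the arguments for 2.5, Stage B of 2.7, 2.9 and 3.3;
- the division into cases by the value of $2^{\lambda^+}$;
- choosing amalgams canonically so that weak diamond applies;
- obtaining independence from towers, the relation $\le^*$, and coding stationary sets by its failure.

Jarden and Shelah [JrSh875] developed the last item under a weakened stability assumption. Claim 2.6 adapts the proof of the density of minimal triples in [Sh576, §2]. Related derivations of uniqueness triples appear in [Sh:h, II §5], [Va] and [BrJa].

The steps that appear to be new are Stage A of 2.7, the route to a uniqueness triple through 3.2 and 3.4, and the back-and-forth argument 5.3. The intermediate notion in 3.2 is akin to the delayed uniqueness of [Sh:h, Ch. VII].

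**0.2 Notation.** Abstract elementary classes are as in [Sh88], with vocabulary of size at most $LS(\mathfrak K)$. We write $\le$ for $\le_{\mathfrak K}$. Embeddings are $\le$-embeddings, and "over $A$" means fixing $A$ pointwise.

A model is *small* if it has size $\lambda$, and *big* if it has size $\lambda^+$. Chains are increasing and continuous, and recursive constructions take unions at limits. A *representation* of a big $M$ is a chain $\langle M_i:i<\lambda^+\rangle$ of small models with union $M$.

"Almost all $\delta$" means all $\delta$ in a club of $\lambda^+$. Two representations agree for almost all $\delta$. If $M\le N$ are big, then $N_\delta\cap M=M_\delta$ for almost all $\delta$.

The letter $s$ ranges over ${}^{\lambda^+>}2$, with immediate successors $s0,s1$. The letters $\eta,\nu$ range over ${}^{\lambda^+}2$.

Beyond textbook facts, we quote two results.

**0.3 Fact** ([Sh88, 3.5]; see also [Gr, 4.3]). *If $LS(\mathfrak K)\le\mu$, $2^\mu<2^{\mu^+}$ and $I(\mu,\mathfrak K)=1\le I(\mu^+,\mathfrak K)<2^{\mu^+}$, then $\mathfrak K$ has amalgamation in $\mu$.*

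**0.4 Fact** ([Sh922]). *If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_{\mu^+}$ holds.*

## §1 Weak diamond and diamond

Assume $2^\lambda<2^{\lambda^+}$. The first claim and its proof are essentially those of [DvSh65] and [Sh:f, Appendix].

**1.1 Claim.** *Let $\theta\ge2$ and $\theta^\lambda<2^{\lambda^+}$. For each $\eta$, let $\alpha_\eta<\theta$, let $E_\eta$ be a club of $\lambda^+$, and let $\mathfrak A_\eta$ be a structure on $\lambda^+$ in a fixed relational vocabulary of size $\le\lambda$. Then there are $s$, $\eta\supset s0$ and $\nu\supset s1$ such that, for $\delta=\ell g(s)$,*
$$\delta\in E_\eta\cap E_\nu,\qquad \alpha_\eta=\alpha_\nu,\qquad \mathfrak A_\eta{\restriction}\delta=\mathfrak A_\nu{\restriction}\delta .$$

When no $\alpha_\eta$ is mentioned, we take $\theta=2$ and $\alpha_\eta=0$.

*Proof.* Let $P(\eta,\delta)=(\eta{\restriction}\delta,\mathfrak A_\eta{\restriction}\delta)$. If the claim fails, one fixed function computes $\eta(\delta)$ from $\alpha_\eta$ and $P(\eta,\delta)$ whenever $\delta\in E_\eta$.

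Given $\eta$, define $\eta_{n,\xi}$ for $\xi<\lambda$ by induction on $n<\omega$, starting with $\eta_{0,\xi}=\eta$. Let $E^n$ be the intersection of the clubs of the $\eta_{m,\xi}$ with $m\le n$. For each $\delta$ let $\delta_n=\min(E^n\setminus(\delta+1))$, and let $\langle\eta_{n+1,\xi}(\delta):\xi<\lambda\rangle$ code
$$\langle P(\eta_{m,\xi},\delta_n):m\le n,\ \xi<\lambda\rangle .$$
There are only $2^\lambda$ such objects, so the coding can be fixed in advance.

Let $E=\bigcap_nE^n$, $\bar\alpha=\langle\alpha_{\eta_{n,\xi}}\rangle_{n,\xi}$ and $Q(\delta)=\langle P(\eta_{n,\xi},\delta)\rangle_{n,\xi}$. For $\delta\in E$, the pair $(\bar\alpha,Q(\delta))$ gives every $\eta_{n,\xi}(\delta)$. It therefore gives $\delta'=\sup_n\delta_n$ and $Q(\delta')$, where $\delta<\delta'\in E$. Since $E$ is closed, iterating recovers $\eta$ from $(\bar\alpha,Q(\min E))$. Thus $2^{\lambda^+}\le\theta^\lambda$, a contradiction. $\square_{1.1}$

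**1.2 Conclusion.** *Let the sets $X_s$ have size $\lambda$ and increase continuously along branches, and let $g_\eta:\bigcup_iX_{\eta\restriction i}\to Y$. Suppose $|Y|=\lambda^+$, or $|Y|=\lambda^{++}<2^{\lambda^+}$. Then $g_\eta{\restriction}X_s=g_\nu{\restriction}X_s$ for some $s$, $\eta\supset s0$ and $\nu\supset s1$.*

*Proof.* Choose surjections $b_s:\lambda\cdot(1+\ell g(s))\to X_s$, increasing along branches, with unions $b_\eta$. If $Y=\lambda^+$, apply 1.1 to the graphs of the $g_\eta b_\eta$. Here $E_\eta$ consists of the limit ordinals $\delta=\lambda\cdot\delta$ closed under $g_\eta b_\eta$.

If $Y=\lambda^{++}$, let $\alpha_\eta<\lambda^{++}$ bound the range of $g_\eta$, and first compose $g_\eta$ with an injection $\alpha_\eta\to\lambda^+$ depending only on $\alpha_\eta$. Claim 1.1 applies because $(\lambda^{++})^\lambda=\lambda^{++}\cdot2^\lambda<2^{\lambda^+}$. $\square_{1.2}$

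**1.3 Claim.** *Assume $2^{\lambda^+}=\lambda^{++}$. Let $\mathbb P\ne\emptyset$ be a quasi-order. To each $p\in\mathbb P$ assign a big model $M_p$, increasing with $p$, whose universe is an ordinal. Suppose:*

*(a) every increasing sequence of length $<\lambda^{++}$ has an upper bound whose model is the union of the models in the sequence;*

*(b) above every $p$ there are $p^0,p^1$ such that for no $r\ge p^0$ does $M_{p^1}$ embed into $M_r$ over $M_p$.*

*Then $I(\lambda^{++},\mathfrak K)=2^{\lambda^{++}}$.*

*Proof.* Let $\kappa=\lambda^{++}$. By 0.4, fix a sequence $\langle(u_\alpha,v_\alpha,f_\alpha):\alpha<\kappa\rangle$ guessing each member of ${}^\kappa2\times{}^\kappa2\times{}^\kappa\kappa$ stationarily often. Choose $p_u$ for $u\in{}^{\kappa>}2$, increasing along branches. Use (a) at limits, and enlarge the model properly at successors, as (b) allows.

Suppose $u=u_\alpha$ and $v=v_\alpha$ are distinct and $f_\alpha:M_{p_u}\cong M_{p_v}$. Take $p^0,p^1$ for $p_u$. If $f_\alpha$ extends to an embedding of $M_{p^1}$ into some $M_r$ with $r\ge p_v$, put both successors of $u$ above $p^0$ and both successors of $v$ above $r$. Otherwise put both successors of $u$ above $p^1$.

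The union of the models along a branch has universe $\kappa$, and each of its big submodels lies in one of those models. So in either case $f_\alpha$ does not extend to an isomorphism between the unions along branches through $u$ and $v$. By the guessing, distinct branches give non-isomorphic models. $\square_{1.3}$

## §2 Inside a maximal model

**2.1 Hypothesis** (for the rest of the paper). The assumptions of 0.1 hold and, toward a contradiction, $\mathfrak C\in K_{\lambda^{++}}$ is maximal.

**2.2 Claim.** *If $M\le\mathfrak C$ and $M\le N$, with $M,N$ both small or both big, then $N$ embeds into $\mathfrak C$ over $M$. Every isomorphism between small or big submodels of $\mathfrak C$ extends to an automorphism.*

*Proof.* By 0.3 there is amalgamation in $\lambda$ and $\lambda^+$. In the big case, amalgamate $N$ successively with the members of a chain of big models from $M$ up to $\mathfrak C$. This embeds $N$ over $M$ into an extension of $\mathfrak C$, which must be $\mathfrak C$. In the small case, first amalgamate $N$ in the same way with a big $M'$ such that $M\le M'\le\mathfrak C$. The last sentence follows by back and forth. $\square_{2.2}$

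**2.3 Convention.** Unless stated otherwise, models are $\le\mathfrak C$ and embeddings go into $\mathfrak C$. Outside 3.1 and 3.2, the letters $A,B,C,D,U,V$ denote small models.

A partial map is *elementary* if it extends to an automorphism of $\mathfrak C$. A *conjugate over $A$* is an image under an automorphism over $A$. For maps, $f\equiv_Ag$ means $g=Ff$ for such an automorphism $F$. A *type* over $A$ is a conjugacy class of elements over $A$. It is *non-algebraic* if it is disjoint from $A$. A model $N\ge A$ is *universal over $A$* if every small $B\ge A$ embeds into $N$ over $A$.

**2.4 Definition.** 1) A *triple* is $(A,B,a)$ with $A\le B$ and $a\in B\setminus A$. Its *extensions* are the triples $(A',B',a)$ with $A\le A'$ and $B\le B'$.

2) It is *reduced* if $C\cap B=A$ whenever $A\le C$ and $a\notin C$.

3) A model $U\ge A$ *determines* it if, for all $V\ge U$ and all embeddings $f,g$ of $B$ over $A$ with $f(a),g(a)\notin V$,
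$$f\equiv_Ug\ \Longrightarrow\ f\equiv_Vg .$$
It is *determined* if some $U$ determines it. It is a *uniqueness triple* if $A$ determines it.

4) A non-algebraic type over $A$ is *minimal* if, for each $C\ge A$, its realizations outside $C$ are conjugate over $C$.

Three observations follow directly. A non-algebraic extension of a minimal type is minimal. If $U$ determines $(A,B,a)$ and $a\notin U$, then the type of $a$ over $U$ is minimal. A determined triple $(A,B,a)$ is determined by every small model universal over $A$.

**2.5 Claim.** *Let $t=(A,B,a)$ be a triple.*

*1) Every big $M$ has a representation, and elements $b_i$, with $(M_i,M_{i+1},b_i)\cong t$ for all $i$.*

*2) There is a chain $\langle(A_i,B_i,a):i<\lambda^+\rangle$ of reduced extensions of $t$ such that $\bigcup_iA_i$ is big.*

*Proof.* 1) Build such a chain by categoricity in $\lambda$, and apply categoricity in $\lambda^+$.

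2) Every triple has a reduced extension. Otherwise we get a chain of extensions with $A_{i+1}\cap B_i\ne A_i$ for all $i<\lambda^+$, whereas $B_\delta\cap\bigcup_iA_i=A_\delta$ for almost all $\delta$. By the definition, the union of a chain of at most $\lambda$ reduced triples is reduced.

It remains to enlarge the base of an arbitrary triple $t$ properly. Take $M$ as in (1) and a big $N>M$. For almost all $\delta$ we have $M_\delta<N_\delta$ and $b_\delta\notin N_\delta$, as required. $\square_{2.5}$

**2.6 Claim.** *If $2^{\lambda^+}>\lambda^{++}$, there is a uniqueness triple.*

*Proof.* Suppose not. We choose triples $(A_s,B_s,a)$ and embeddings $g_s$ of $A_s$, increasing along branches. Given them for $s$, take $V\ge A_s$ and automorphisms $f_0,f_1$ over $A_s$ such that $f_0(a),f_1(a)\notin V$ and $f_0{\restriction}B_s\not\equiv_Vf_1{\restriction}B_s$. Extend $g_s$ to an automorphism $G$. For $\ell<2$, let
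$$A_{s\ell}=f_\ell^{-1}V,\qquad B_{s\ell}\supseteq B_s\cup A_{s\ell},\qquad g_{s\ell}=Gf_\ell{\restriction}A_{s\ell}.$$
Extend each $\bigcup_ig_{\eta\restriction i}$ to an automorphism $G_\eta$. By 1.2 there are $s$, $\eta\supset s0$ and $\nu\supset s1$ with $G_\eta{\restriction}B_s=G_\nu{\restriction}B_s$. Then $f_1G_\nu^{-1}G_\eta f_0^{-1}$ fixes $V$ and carries $f_0{\restriction}B_s$ to $f_1{\restriction}B_s$, a contradiction. $\square_{2.6}$

**2.7 Lemma.** *Every big model is saturated, that is, universal over each of its small submodels.*

*Proof.* Call a set of non-algebraic types over $A$ *unavoidable* if every $B>A$ realizes one of its members.

**Stage A.** *Over every $A$ there is an unavoidable set $P(A)$ of size $\le\lambda^+$.*

There are at most $2^\lambda$ types over $A$, so we may assume $2^\lambda>\lambda^+$. Then 2.6 applies and gives a minimal type.

Every $B>A$ realizes a minimal type over $A$.

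[Why? By 2.5(1), represent one big model in two ways: with $(M_i,M_{i+1})\cong(A,B)$, and with some $b_i\in M'_{i+1}$ of minimal type over $M'_i$. Take $\delta$ with $M_\delta=M'_\delta$, and $j\ge\delta$ with $b_\delta\in M_{j+1}\setminus M_j$. The type of $b_\delta$ over $M_j$ is minimal.]

Suppose Stage A fails for some $A$, and hence for all $A$. We choose models $A_s$ and sets $P_s$, increasing along branches. Each $P_s$ consists of at most $\lambda$ minimal types over submodels of $A_s$, all omitted by $A_s$. Start with $P_{\langle\rangle}=\emptyset$.

By minimality, each member of $P_s$ is a single non-algebraic type over $A_s$. So some $A_{s1}>A_s$ omits $P_s$. It realizes a minimal type $q_s$ over $A_s$. Likewise, some $A_{s0}>A_s$ omits $P_s\cup\{q_s\}$. Put $P_{s1}=P_s$ and $P_{s0}=P_s\cup\{q_s\}$.

Each $A_\eta=\bigcup_iA_{\eta\restriction i}$ is isomorphic to one fixed big model. Applying 1.2 to these isomorphisms gives $\eta\supset s0$ and $\nu\supset s1$ with $A_\eta\cong A_\nu$ over $A_s$. But $A_\nu$ realizes $q_s$ and $A_\eta$ omits it.

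**Stage B.** Build a represented big model $M$ that realizes every member of every $P(M_i)$. By categoricity it suffices to show that $M$ is saturated.

Let $A\le M$ and $A\le B$. We try to choose, for $i<\lambda^+$, an increasing continuous sequence of ordinals $\varepsilon_i$, a chain of models $B_i$, and increasing embeddings $f_i:M_{\varepsilon_i}\to B_i$. Start with $A\le M_{\varepsilon_0}$, $B\le B_0$ and $f_0={\rm id}$.

If $f_i$ is onto, then $f_i^{-1}$ embeds $B$ into $M$ over $A$, and we are done. Otherwise some $b\in B_i\setminus{\rm ran}f_i$ realizes $f_i(p)$ for some $p\in P(M_{\varepsilon_i})$. Since $M$ realizes $p$, we can choose $f_{i+1}$ with $b$ in its range. This cannot go on for all $i$, because $B_\delta\cap\bigcup_i{\rm ran}f_i={\rm ran}f_\delta$ for almost all $\delta$. $\square_{2.7}$

**2.8 Conclusion.** *Let $M$ be big and $A\le M$.*

*1) Every big model containing $A$ is conjugate to $M$ over $A$.*

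*2) Every elementary map from a subset of a small model $B$ into $M$ extends to an embedding of $B$ into $M$.*

*3) If $(A,B,a)$ is a triple and $|X|\le\lambda$, some embedding $f:B\to M$ over $A$ has $f(a)\notin X$.*

*Proof.* Parts (1) and (2) follow from 2.7, the first by back and forth. For (3), choose $C\le M$ containing $A\cup(X\cap M)$. By 2.5(2), some big model contains $A$ but not $a$. By (1), we may conjugate $B$ over $A$ so that $a\notin C$. Now move $B$ into $M$ over $C$. $\square_{2.8}$

**2.9 Claim.** *Let $p$ be a minimal type over $A$, and let $M\ge A$ be big. For almost all $\delta$, every proper extension of $M_\delta$ contains a realization of $p$ outside $M_\delta$. In particular, if $N>M$ is big, then $p$ is realized in $N\setminus M$.*

*Proof.* No big model containing $A$ omits $p$. So some $A'\ge A$ omits $p$ while all its proper extensions realize $p$. By minimality, $p$ is a single type over $A'$. By categoricity, over every small model there is an *inevitable* type: a non-algebraic type realized in all proper extensions.

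Let $(C,D,a)$ be reduced, where $A\le C$ and $a$ realizes $p$, and let $C'>C$. Both $C'$ and $D$ realize a fixed inevitable type over $C$. So some conjugate of $C'$ over $C$ meets $D\setminus C$. That conjugate contains $a$, as the triple is reduced. Hence $C'\setminus C$ contains a realization of $p$.

By 2.5(2) and 2.8(1), $M$ has a representation consisting of such models $C$. For the last sentence, take $\delta$ with $M_\delta<N_\delta$ and $N_\delta\cap M=M_\delta$. $\square_{2.9}$

## §3 Existence of a uniqueness triple

The case $2^{\lambda^+}=\lambda^{++}$ remains. We first find a determined triple, using 1.3. A condition will be a big model $M$ together with a promise. At almost every level $\delta$, any later extension must be amalgamated with a certain small part of $M$ in a way computed from its history below $\delta$. Weak diamond then supplies an extension that can be omitted forever.

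In 3.1 and 3.2, the models with ordinal universes need not lie in $\mathfrak C$. Each embeds into $\mathfrak C$, uniquely up to an automorphism, so the notions and results of §2 apply to them.

**3.1 Definition.** 1) A *history* $h$ of length $\gamma$ consists of a chain $\langle A_\xi:\xi\le\gamma\rangle$ and models $B_\xi>A_\xi$ for $\xi<\gamma$. We require that $A_{\xi+1}\in\{A_\xi,B_\xi\}$ and that all universes are ordinals. Put $A(h)=A_\gamma$.

2) The history is *small* if its models are small and $\gamma<\lambda^+$. It is *big* if its models are big and $\gamma<\lambda^{++}$.

3) The continuations of $h$ with $B_\gamma=B$ are $h^\frown(B,0)$, whose last model is $A(h)$, and $h^\frown(B,1)$, whose last model is $B$.

4) For big $h$, fix $\theta<\lambda^{++}$ above its length and all its universes. Write $\theta$ as the union of an increasing continuous sequence $\langle X_\delta:\delta<\lambda^+\rangle$ of sets of size $\lambda$. Restrict the indices and the models of $h$ to $X_\delta$, and apply the order isomorphism of $X_\delta$ onto an ordinal. For almost all $\delta$ the result is a small history $h^\delta$, the *collapse* of $h$.

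In (4) it suffices that $X_\delta$ is the trace of a suitable elementary submodel containing $h$ and including $\lambda$. Changing $\theta$ or the $X_\delta$ leaves $h^\delta$ unchanged for almost all $\delta$. If $h$ is an initial segment of $k$, then $h^\delta$ is an initial segment of $k^\delta$ for almost all $\delta$.

**3.2 Lemma.** *If $2^{\lambda^+}=\lambda^{++}$, some triple is determined.*

*Proof.* Suppose not. We construct $\mathbb P$ as in 1.3, contradicting 2.1.

**Stage A: canonical amalgams.** By induction on length, assign to each small history $h$ a small $U_h\le\mathfrak C$ and an embedding $j_h:A(h)\to U_h$. Both will increase continuously with $h$. For length $0$ the choice is arbitrary.

Suppose $U_h,j_h$ are given and $B>A(h)$ is small, with an ordinal as universe. Let $a=\min(B\setminus A(h))$. Since no triple is determined, we can fix a small $V$ with $U_h\le V\le\mathfrak C$, and embeddings $j^0,j^1:B\to\mathfrak C$ extending $j_h$, such that
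$$j^0(a),j^1(a)\notin V,\qquad j^0\equiv_{U_h}j^1,\qquad j^0\not\equiv_Vj^1 .$$
To $h^\frown(B,0)$ assign $V$ and $j_h$. To $h^\frown(B,1)$ assign a small $W\supseteq U_h\cup j^0B$ and $j^0$.

**Stage B: conditions.** A condition is $p=(h,e)$, where $h$ is a big history and, for almost all $\delta$, $e_\delta:U_{h^\delta}\to A(h)$ is an embedding such that $e_\delta j_{h^\delta}$ is the inverse of the collapsing map. Put $M_p=A(h)$. Let $(h,e)\le(k,d)$ if $h$ is an initial segment of $k$ and $e_\delta\subseteq d_\delta$ for almost all $\delta$.

Comparable conditions with the same history are equivalent. So for 1.3(a) we may consider an increasing sequence $\langle(h_i,e^i):i<\rho\rangle$ with $\rho\le\lambda^+$ regular and strictly increasing lengths. Let $h$ be the limit of the $h_i$. For almost all $\delta$, the history $h^\delta$ is the limit of the $h_i^\delta$ for $i<\min(\rho,\delta)$, and the corresponding $e^i_\delta$ increase with $i$. (Use a diagonal intersection if $\rho=\lambda^+$.) Let $e_\delta$ be their union. Then $(h,e)$ is the required bound.

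**Stage C: candidates for 1.3(b).** Fix $p=(h,e)$. Let $M=A(h)$ have universe $\mu$, and put $M_\delta=M\cap X_\delta$. Let $E$ be a club on which $h^\delta$ and $e_\delta$ are as above.

We choose reduced triples $(A_s,N_s,\mu)$, increasing continuously along branches. We require that $M_{\ell g(s)}\subseteq A_s\le M$, and that $N_s\setminus A_s$ is an initial segment of $[\mu,\mu+\lambda^+)$.

Call $s$ *active* if $\delta=\ell g(s)\in E$ and $A_s=M_\delta$. In that case, let $\pi:N_s\to B$ be the order collapse, and let $V,W,j^0,j^1$ be the choices of Stage A for $(h^\delta,B)$. Extend $e_\delta$ to an embedding $v_s:V\to M$. For $\ell<2$ we demand:
$$v_s\cup(j^\ell\pi)^{-1}\ \text{ is an elementary map into }N_{s\ell}.\tag{$*$}$$

[Why is this possible? Let $j=j^\ell\pi$, so that $v_sj$ is the identity on $A_s$. By 2.8(3), applied over $V$, we can extend $v_s$ to an embedding $v':V'\to M$ whose range includes $M_{\delta+1}$, with $j(\mu)\notin V'$. By 2.5(2) and 2.8(2), we may enlarge $V'$ so that $(V',D,j(\mu))$ is reduced for some $D\ge jN_s$. Since $(A_s,N_s,\mu)$ is reduced, $V'\cap jN_s=jA_s$. So $v'\cup j^{-1}$ is a one-to-one function. Extend it to $D$ using the next unused ordinals above $\mu$, and let $A_{s\ell},N_{s\ell}$ be the images of $V',D$.]

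For inactive $s$, do the same with any embedding $j$ of $N_s$, with $V=jA_s$ and $v_s=j^{-1}{\restriction}V$.

Each $N_\eta=\bigcup_iN_{\eta\restriction i}$ is a big proper extension of $M$ whose universe is an ordinal. For almost all $\delta$, the node $\eta{\restriction}\delta$ is active and the collapse of $h^\frown(N_\eta,\ell)$ is $(h^\delta)^\frown(B,\ell)$. For such $\delta$, the map $e_\delta\cup(j^0\pi)^{-1}$ is elementary, by $(*)$ and $j^0\equiv_{U_{h^\delta}}j^1$. Extend it to an embedding $w_\delta:W\to N_\eta$. We obtain two conditions above $p$:
$$p^0_\eta=\big(h^\frown(N_\eta,0),\langle v_{\eta\restriction\delta}\rangle_\delta\big),\qquad p^1_\eta=\big(h^\frown(N_\eta,1),\langle w_\delta\rangle_\delta\big).$$

**Stage D: some $\eta$ works.** Otherwise, for each $\eta$ there are $(k,d)\ge p^0_\eta$ and an embedding $g:N_\eta\to A(k)$ over $M$. For almost all $\delta$, the map $g$ collapses to an embedding $g^\delta:B\to A(k^\delta)$, and $d_\delta\supseteq v_{\eta\restriction\delta}$.

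Apply $d_\delta$, then $g^{-1}$, then the inverse of the map in $(*)$ for $s=\eta{\restriction}\delta$ and $\ell=\eta(\delta)$. This composition is elementary and fixes $V$. For $x\in N_s$ it acts by
$$j_{k^\delta}g^\delta\pi(x)\ \mapsto\ g(x)\ \mapsto\ x\ \mapsto\ j^{\eta(\delta)}\pi(x).$$
Hence $j_{k^\delta}g^\delta\equiv_Vj^{\eta(\delta)}$. The objects $V,j^0,j^1$ depend only on $\eta{\restriction}\delta$, and $j^0\not\equiv_Vj^1$. So $\eta(\delta)$ is computed from $\eta{\restriction}\delta$, $k^\delta$ and $g^\delta$.

Take $\theta$ for $k$ as in 3.1(4). Let $\mathfrak A_\eta$ be a copy on $\lambda^+$ of $(\theta,<,k,g)$, with $k$ and $g$ coded by relations. For almost all $\delta$, collapsing $\mathfrak A_\eta{\restriction}\delta$ along its well-ordering gives $k^\delta$ and $g^\delta$. Thus one fixed function computes $\eta(\delta)$ from $(\eta{\restriction}\delta,\mathfrak A_\eta{\restriction}\delta)$ on a club depending on $\eta$. This contradicts 1.1. $\square_{3.2}$

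To pass from determined triples to uniqueness triples we need one suitable pair of big models.

**3.3 Claim.** *If there is a minimal type, then there are big $M\le N$ such that $N_\delta$ is universal over $M_\delta$ for almost all $\delta$.*

*Proof.* Let $p$ be minimal over $A$, and let $\gamma=\lambda\cdot\omega$. Take a strictly increasing chain $\langle M^\xi:\xi\le\gamma\rangle$ of big models containing $A$. By 2.9, choose $a_\xi\in M^{\xi+1}\setminus M^\xi$ realizing $p$. Put $M=M^0$ and $N=M^\gamma$.

For almost all $\delta$, the sets $C_\xi=N_\delta\cap M^\xi$ form a chain of models from $M_\delta\ge A$ to $N_\delta$, we have $a_\xi\in C_{\xi+1}\setminus C_\xi$ for all $\xi$, and $N_\delta$ is as in 2.9. Fix such a $\delta$, and let $D_0\ge M_\delta$.

We choose increasing embeddings $f_\xi$ of $C_\xi$, starting with the identity, and increasing models $D_n\supseteq{\rm ran}f_{\lambda\cdot n}$. The steps from $\lambda\cdot n$ to $\lambda\cdot(n+1)$ treat the realizations of $p$ in $D_n$ one at a time. If the element $d$ treated at step $\xi$ is not in ${\rm ran}f_\xi$, minimality lets us set $f_{\xi+1}(a_\xi)=d$.

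Now every realization of $p$ in $\bigcup_nD_n$ lies in $f_\gamma N_\delta$. By the choice of $\delta$, these two models are equal. So $f_\gamma^{-1}$ embeds $D_0$ into $N_\delta$ over $M_\delta$. $\square_{3.3}$

**3.4 Lemma.** *Every determined triple is a uniqueness triple.*

*Proof.* Let $t$ be a counterexample. By 2.8(3) and the observations after 2.4, there is a minimal type. Take $M\le N$ as in 3.3, with $(M_i,M_{i+1},b_i)\cong t$. Let $E$ be a club on which $N_\delta$ is universal over $M_\delta$.

Choose embeddings $\sigma_s:M_{\ell g(s)}\to M$, increasing along branches, such that
$$\text{if }\delta=\ell g(s)\in E\text{ and }\sigma_sM_\delta\le M_\delta,\text{ then }\sigma_{s0}\not\equiv_{N_\delta}\sigma_{s1}.\tag{$**$}$$

[Why is this possible? As $t$ is not a uniqueness triple, there are $V\ge\sigma_sM_\delta$ and extensions $f_0\not\equiv_Vf_1$ of $\sigma_s$ to $M_{\delta+1}$ with $f_\ell(b_\delta)\notin V$. By saturation we may assume $V\le M$, so $V\le N_\varepsilon$ for some $\varepsilon>\delta$. By 2.8(3) over $V$, we may assume that each $f_\ell$ maps into $M$ and that $f_\ell(b_\delta)\notin N_\varepsilon$. Clearly $f_0\not\equiv_{N_\varepsilon}f_1$. The model $N_\delta$ is universal over $\sigma_sM_\delta$, so it determines the image of $(M_\delta,M_{\delta+1},b_\delta)$. Hence $f_0\not\equiv_{N_\delta}f_1$. Let $\sigma_{s\ell}=f_\ell$.]

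Extend $\bigcup_i\sigma_{\eta\restriction i}$ to an automorphism $F_\eta$, and choose a big $N^\eta\supseteq N\cup F_\eta^{-1}N$. Enumerate $N$ and each $N^\eta$ in order type $\lambda^+$. In these enumerations, let $\mathfrak A_\eta$ record the structure $N^\eta$ and the two maps ${\rm id},F_\eta^{-1}:N\to N^\eta$. For almost all $\delta\in E$:

- the first $\delta$ elements of $N$ form $N_\delta$, and $F_\eta M_\delta\le M_\delta$;
- the first $\delta$ elements of $N^\eta$ form a model $N^\eta_\delta\supseteq N_\delta\cup F_\eta^{-1}N_\delta$ with $N^\eta_\delta\cap M=M_\delta$.

Apply 1.1 with these clubs. It gives $s$ of length $\delta$, branches $\eta\supset s0$ and $\nu\supset s1$, and an isomorphism $N^\eta_\delta\to N^\nu_\delta$ commuting with the two maps. Extend it to an automorphism $G$. On $N_\delta$ we have $G={\rm id}$ and $GF_\eta^{-1}=F_\nu^{-1}$.

Neither $b_\delta$ nor $G(b_\delta)$ lies in $N^\nu_\delta$. Since $N_\delta$ determines $(M_\delta,M_{\delta+1},b_\delta)$, we may compose $G$ with an automorphism over $N^\nu_\delta$ so that it also fixes $M_{\delta+1}$. Then $F_\nu GF_\eta^{-1}$ fixes $N_\delta$ and carries $\sigma_{s0}$ to $\sigma_{s1}$, contradicting $(**)$. $\square_{3.4}$

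**3.5 Conclusion.** *There is a uniqueness triple.*

*Proof.* By 2.6, 3.2 and 3.4. $\square_{3.5}$

## §4 Independent amalgamation in $K_\lambda$

**4.1 Definition.** 1) A *marked chain* $\bar C$ over $A$ is a chain $\langle C_\xi:\xi\le\gamma\rangle$ with $\gamma<\lambda^+$ and $C_0=A$, together with *marks* $c_\xi\in C_{\xi+1}\setminus C_\xi$. Its *top* is $C_\gamma$. It is a *tower* if every $(C_\xi,C_{\xi+1},c_\xi)$ is a uniqueness triple.

2) A model $B\ge A$ *avoids* $\bar C$ if there is a marked chain $\langle B_\xi:\xi\le\gamma\rangle$ over $B$, with the same marks, such that $C_\xi\le B_\xi$ for all $\xi$.

3) For $B,C\ge A$, write $B\perp_AC$ if $B$ avoids a tower over $A$ whose top includes $C$.

If $B$ avoids $\bar C$, so does every model between $A$ and $B$.

Every $C\ge A$ lies in the top of a tower over $A$. Indeed, by 3.5 and categoricity we can stack $\lambda^+$ uniqueness triples above $A$. The union is saturated, so an initial segment contains a conjugate of $C$ over $A$. Now conjugate back.

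**4.2 Claim.** *Let $\bar C$ be a marked chain over $A$ with top $C$. In (2)–(4) assume that it is a tower.*

*1) If $B\ge A$, and $M\ge A$ is big, then $B$ avoids some conjugate of $\bar C$ over $A$ inside $M$.*

*2) Let $\langle M^\alpha:\alpha<\lambda^+\rangle$ be a strictly increasing chain of big models containing $A$. Some conjugate of $\bar C$ over $A$ inside $\bigcup_\alpha M^\alpha$ is avoided by every $B$ with $A\le B\le M^0$.*

*3) If $B$ and $B'$ avoid $\bar C$, and $\varphi:B\cong B'$ over $A$, then $\varphi\cup{\rm id}_C$ is elementary.*

*4) If the top of a marked chain $\bar B$ over $A$ avoids $\bar C$, then $C$ avoids $\bar B$.*

*Proof.* 1) Choose increasing embeddings $f_\xi:C_\xi\to M$ and a chain of models $B_\xi\supseteq f_\xi C_\xi$, with $B_0=B$. Use 2.8(3) to get $f_{\xi+1}(c_\xi)\notin B_\xi$.

2) The type of $c_\xi$ over $C_\xi$ is minimal. By 2.9 and 2.8(2), there are increasing embeddings $f_\xi:C_\xi\to M^\xi$ over $A$ with $f_{\xi+1}(c_\xi)\notin M^\xi$. Given $B$, close off in $\omega$ steps to get $D\supseteq B\cup f_\gamma C$ such that $D\cap M^\xi$ is a model for every $\xi\le\gamma$. These intersections show that $D\cap M^0$, and hence $B$, avoids $f_\gamma\bar C$.

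3) Let $\langle B_\xi\rangle$ and $\langle B'_\xi\rangle$ be witnesses. We choose increasing embeddings $f_\xi$ of $B_\xi$ and $f'_\xi$ of $B'_\xi$ that agree on $C_\xi$. Start with $f_0=\varphi$ and $f'_0={\rm id}$.

By 2.8(3), extend $f_\xi{\restriction}C_\xi$ to an embedding $g$ of $C_{\xi+1}$ with $g(c_\xi)\notin f_\xi B_\xi\cup f'_\xi B'_\xi$. Since $(C_\xi,C_{\xi+1},c_\xi)$ is a uniqueness triple, both $f_\xi\cup g$ and $f'_\xi\cup g$ are elementary. Extend them to $f_{\xi+1}$ and $f'_{\xi+1}$.

Finally, let automorphisms $F,F'$ extend $f_\gamma,f'_\gamma$. Then $(F')^{-1}F$ extends $\varphi\cup{\rm id}_C$.

4) By (2), there is a big $M\ge A$ all of whose small submodels containing $A$ avoid $\bar C$. By (1), $C$ avoids a conjugate $\bar B'$ of $\bar B$ over $A$ inside $M$. The tops of $\bar B$ and $\bar B'$ both avoid $\bar C$. By (3), $\bar B$ and $\bar B'$ are conjugate over $C$. $\square_{4.2}$

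**4.3 Lemma.** *The relation $B\perp_AC$ is preserved by automorphisms and by shrinking $B$ and $C$. It also has the following properties.*

*(a) [Existence] If $B,C\ge A$, and $M\ge A$ is big, then $B\perp_AC'$ for some conjugate $C'\le M$ of $C$ over $A$.*

*(b) [Extension] If $B\perp_AC$ and $B\le D$, then $D\perp_AC'$ for some conjugate $C'$ of $C$ over $B$.*

*(c) If $B\perp_AC$, then $C$ avoids every marked chain over $A$ inside $B$. In particular, $B\cap C=A$.*

*(d) [Symmetry] If $B\perp_AC$, then $C\perp_AB$.*

*(e) [Uniqueness] Let $f,g$ be embeddings of $B,C$ that agree on $A$. If $B\perp_AC$ and $fB\perp_{fA}gC$, then $f\cup g$ is elementary.*

*(f) [Transitivity] Let $\langle A_\xi:\xi\le\gamma\rangle$ and $\langle B_\xi:\xi\le\gamma\rangle$ be chains, with $\gamma<\lambda^+$ and $A_\xi\le B_\xi$. If $B_\xi\perp_{A_\xi}A_{\xi+1}$ for all $\xi<\gamma$, then $B_0\perp_{A_0}A_\gamma$. In particular,*
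$$B\perp_AC,\quad B\cup C\subseteq D,\quad D\perp_CC'\quad\Longrightarrow\quad B\perp_AC'.$$

*Proof.* The first sentence is clear, and (a) follows from 4.2(1).

(b) Let the tower $\bar C$ witness $B\perp_AC$. By 4.2(1), some conjugate of $D$ over $A$ avoids $\bar C$. By 4.2(3), it can be taken to be a conjugate over $B$. Conjugate back.

(c) Use 4.2(4). For the last sentence, consider the chain $A<B$ marked by any $b\in B\setminus A$.

(d), (e) Fix a tower $\bar B$ over $A$ whose top includes $B$. By (b) and (c), whenever $B\perp_AC$, some conjugate of $C$ over $B$ avoids $\bar B$. This gives (d). In (e) we may assume $f={\rm id}$, and then that both $C$ and $gC$ avoid $\bar B$. Apply 4.2(3).

(f) Let $\bar T^0$ be a tower over $A_0$ whose top includes $B_0$. We choose increasing embeddings $f_\xi$ of $B_\xi$, with $f_0={\rm id}$, and marked chains $\bar T^\xi$ over $f_\xi A_\xi$. The $\bar T^\xi$ all have the same marks, and they increase termwise and continuously with $\xi$.

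Given these for $\xi$, let $D$ include $f_\xi B_\xi$ and the top of $\bar T^\xi$. By (b), extend $f_\xi$ to $f_{\xi+1}$ so that $D\perp_{f_\xi A_\xi}f_{\xi+1}A_{\xi+1}$. By (c), $f_{\xi+1}A_{\xi+1}$ avoids $\bar T^\xi$. Let $\bar T^{\xi+1}$ be a witness.

In the end, $\bar T^\gamma$ shows that $f_\gamma A_\gamma$ avoids $\bar T^0$. So $f_\gamma A_\gamma\perp_{A_0}B_0$. Apply invariance and (d). $\square_{4.3}$

From now on we use symmetry without mention.

## §5 Non-structure for $\le^*$ and the end of the proof

**5.1 Definition.** For big $M$, write $B\perp M$ if $A=B\cap M$ is a small model and $B\perp_AC$ whenever $A\le C\le M$. For big $M\le N$, write $M\le^*N$ if $N_\delta\perp M$ for almost all $\delta$.

The relation $\le^*$ is reflexive and depends only on the isomorphism type of the pair.

**5.2 Claim.** *1) If $M\le N\le N'$ and $M\le^*N'$, then $M\le^*N$.*

*2) If $M\le N$ have representations with $N_i\perp_{M_i}M_{i+1}$ for all large $i$, then $M\le^*N$.*

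*3) Every big model has a proper $\le^*$-extension.*

*4) If $\gamma\le\lambda^+$ and $\langle M^\alpha:\alpha\le\gamma\rangle$ is a chain with $M^\alpha\le^*M^{\alpha+1}$ for all $\alpha<\gamma$, then $M^0\le^*M^\gamma$. In particular, $\le^*$ is transitive.*

*Proof.* Part (1) is monotonicity, and (2) follows from 4.3(c),(f).

3) Start with small $M_0<N_0$. Choose $M_{i+1}>M_i$ with $N_i\perp_{M_i}M_{i+1}$, and a small $N_{i+1}\supseteq N_i\cup M_{i+1}$. The unions satisfy $M\le^*N$ and $N_0\cap M=M_0$. Apply categoricity in $\lambda^+$.

4) Let $N=M^\gamma$, $M^\alpha_\delta=N_\delta\cap M^\alpha$ and $\gamma(\delta)=\min(\gamma,\delta)$. For almost all $\delta$, we have $M^{\gamma(\delta)}_\delta=N_\delta$, and $M^{\alpha+1}_\delta\perp M^\alpha$ for all $\alpha<\gamma(\delta)$. For two such ordinals $\delta<\varepsilon$, apply 4.3(f) to $A_\alpha=M^\alpha_\delta$ and $B_\alpha=M^\alpha_\varepsilon$, for $\alpha\le\gamma(\delta)$. It gives $M^0_\varepsilon\perp_{M^0_\delta}N_\delta$. Hence $N_\delta\perp M^0$. $\square_{5.2}$

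The next lemma places an arbitrary extension on top of a chain without disturbing the members of the chain.

**5.3 Lemma.** *Let $\langle M^\alpha:\alpha<\lambda^+\rangle$ be a strictly increasing chain of big models with union $M^*$, such that $M^\alpha\le^*M^*$ for all $\alpha$. Let $M\le N$ be big. Then there is $N^*$ with $(M^*,N^*)\cong(M,N)$ and $M^\alpha\le^*N^*$ for all $\alpha$.*

*Proof.* Fix a club $E$ such that $M^*_\delta\perp M^\alpha$ whenever $\alpha<\delta\in E$. We build representations $\langle D_i\rangle$ of $M^*$ and $\langle N_i\rangle$ of $N$, and increasing embeddings $\sigma_i:D_i\to M$ with $\sigma_iD_i\le N_i$. Start arbitrarily. Step $i$ has two halves.

*Forth.* Choose $\delta_i\in E$, above $i$ and all earlier $\delta_j$, such that $C_i=M^*_{\delta_i}$ includes $D_i$. By 4.3(a), extend $\sigma_i$ to $\tau:C_i\to M$ with
$$\tau C_i\perp_{\sigma_iD_i}N_i.\tag{i}$$

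*Back.* Choose $\beta\ge i$ with $C_i\le M^\beta$, and a small $B\le M$ including $\tau C_i\cup M_i$. Apply 4.2(2) to the chain starting at $M^\beta$. It extends $\tau^{-1}$ to an isomorphism from $B$ onto some $D_{i+1}\le M^*$ with
$$D_{i+1}\perp M^\beta,\qquad D_{i+1}\cap M^\beta=C_i.\tag{ii}$$
Let $\sigma_{i+1}$ be its inverse. Let $N_{i+1}\le N$ include $N_i$, $B$ and the $i$-th element of $N$.

Then $\sigma=\bigcup_i\sigma_i$ is an isomorphism from $M^*$ onto $M$. Fix $\alpha$, and put $A_i=D_i\cap M^\alpha$.

We have $D_i\perp M^\alpha$ for every $i>\alpha$. For limit $i$, this holds because $D_i=M^*_\delta$ for some $\delta\in E$ above $\alpha$. For $i=j+1$, it follows by transitivity from $C_j\perp M^\alpha$ and (ii) at step $j$.

Thus for $i>\alpha$ we have $A_{i+1}\perp_{A_i}D_i$, and (ii) gives $A_{i+1}\cup D_i\subseteq C_i$. By (i) and transitivity,
$$\sigma A_{i+1}\perp_{\sigma A_i}N_i .$$
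By 5.2(2), $\sigma M^\alpha\le^*N$. Let $N^*$ be the image of $N$ under an automorphism extending $\sigma^{-1}$. $\square_{5.3}$

**5.4 Lemma.** *If $M\le N$ are big, then $M\le^*N$.*

*Proof.* Suppose $(M,N)$ is a counterexample. For each $S\subseteq\{\alpha<\lambda^{++}:{\rm cf}(\alpha)=\lambda^+\}$, we build a strictly increasing chain $\langle M^\alpha:\alpha<\lambda^{++}\rangle$ of big models such that:

(a) if $\alpha<\beta$ and $\alpha\notin S$, then $M^\alpha\le^*M^\beta$;

(b) if $\alpha\in S$, then $(M^\alpha,M^{\alpha+1})\cong(M,N)$.

Let $\beta$ be a limit ordinal, and let $\alpha<\beta$ lie outside $S$. There is an increasing continuous sequence of length ${\rm cf}(\beta)$ that starts at $\alpha$, is cofinal in $\beta$ and avoids $S$: take successor ordinals at its successor places. So 5.2(4) preserves (a) at $\beta$.

To choose $M^{\beta+1}$, use 5.2(3) if $\beta\notin S$. If $\beta\in S$, apply 5.3 along such a sequence. In both cases transitivity of $\le^*$ preserves (a).

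Let $M_S$ be the union. By (a), (b) and 5.2(1), for $\alpha<\beta$ we have $M^\alpha\le^*M^\beta$ exactly when $\alpha\notin S$. An isomorphism $M_S\cong M_{S'}$ matches the two chains on a club, so $S$ and $S'$ agree on a club.

Split the ordinals of cofinality $\lambda^+$ below $\lambda^{++}$ into $\lambda^{++}$ stationary sets, and let $S$ range over the unions of these sets. We get $2^{\lambda^{++}}$ non-isomorphic models, contradicting 2.1. $\square_{5.4}$

**5.5 Claim.** *If $M\le N'$ are big and $a\notin M$, then some conjugate of $N'$ over $M$ does not contain $a$.*

*Proof.* Take a big $N\supseteq M\cup\{a\}$. By 5.4 there are representations with $a\in N_0$, $N_i\cap M=N'_i\cap M=M_i$, $N_i\perp M$ and $N'_i\perp M$.

We choose increasing embeddings $f_i$ of $N_i$ and $g_i$ of $N'_i$ that agree on $M_i$, with $a\notin g_iN'_i$. Let $f_0={\rm id}$, and get $g_0$ from 4.3(a),(c).

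Given $f_i$ and $g_i$, take $D\supseteq f_iN_i\cup g_iN'_i$. By 4.3(a), extend $g_i$ to $g_{i+1}$ so that
$$g_{i+1}N'_{i+1}\perp_{g_iN'_i}D .$$
Since $a\in D$, we have $a\notin g_{i+1}N'_{i+1}$. By transitivity, $g_{i+1}M_{i+1}\perp_{g_iM_i}D$. By monotonicity and 4.3(e), the map $f_i\cup(g_{i+1}{\restriction}M_{i+1})$ is elementary. Extend it to $f_{i+1}$.

Finally, let $F$ be an automorphism extending $\bigcup_if_i$, so that $F(a)=a$. Then $F^{-1}\circ\bigcup_ig_i$ embeds $N'$ over $M$, and $a$ is not in its range. $\square_{5.5}$

**5.6 Proof of Theorem 0.1.** Write $\mathfrak C$ as the union of a chain $\langle M^\alpha:\alpha<\lambda^{++}\rangle$ of big models, and fix $a\in\mathfrak C\setminus M^0$. By 5.5, there are increasing embeddings $g_\alpha:M^\alpha\to\mathfrak C$ whose ranges do not contain $a$, starting with $g_0={\rm id}$. Their union maps $\mathfrak C$ isomorphically onto a proper $\le$-submodel of $\mathfrak C$. So $\mathfrak C$ is not maximal, contradicting 2.1.

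Hence every model in $K_{\lambda^{++}}$ has a proper extension in $K_{\lambda^{++}}$. The union of a strictly increasing chain of such models of length $\lambda^{+3}$ belongs to $K_{\lambda^{+3}}$. $\square_{0.1}$
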